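\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\bR{\mathbf{R}}
\def\bS{\mathbf{S}}
\def\bE{\mathbf{E}}
\def\cN{{\cal N}}
\def\cS{{\cal S}}
\def\cT{{\cal T}}
\def\cD{{\cal D}}
\def\wtX{\widetilde{X}}
\def\oX{\overline{X}}
\def\Xs{X_{\mathrm{s}}}
\def\qed{\hfill$\square$\par\smallskip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Risk}{Risk}
\DeclareMathOperator*{\Argmin}{Argmin}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\title{On Design of Polyhedral Estimates by Random Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A {\em polyhedral estimate} recovers a signal from indirect noisy observations by fitting finitely many linear forms, called contrasts. For signal sets whose symmetrization lies in the intersection of an ellitope and a polytope, Juditsky and Nemirovski \cite{JN22} showed how to obtain contrasts and a risk bound from an explicit convex program. We give a short self-contained proof of their theorem. Its central step, a rank-one decomposition of a positive semidefinite matrix, is carried out by rotating a square root of the matrix uniformly at random, and is justified by one chain of inequalities. The argument also replaces the factor $2\sqrt2\ln(4M^2L)$ in the program with $\frac83\ln(4L)$, which does not depend on the dimension $M$.
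\end{abstract}

\section{Introduction}
Consider recovering the linear image $Bx\in\bR^\nu$ of an unknown signal $x$ from the observation
\begin{equation}\label{obs}
\omega=Ax+\xi_x\in\bR^m.
\end{equation}
The matrices $A$ and $B$ are known, $\xi_x$ is random noise, and $x$ lies in a known nonempty convex compact set $X\subset\bR^n$. The {\em polyhedral estimate} with {\em contrast matrix} $H$ is
\begin{equation}\label{est}
\widehat w^H(\omega)=B\widehat x(\omega),\qquad \widehat x(\omega)\in\Argmin_{x'\in X}\|H^T(\omega-Ax')\|_\infty .
\end{equation}

Estimates of this kind originate in nonparametric regression \cite{Nem85}. Their general theory, including near-optimality on the class of sets called ellitopes, was developed in \cite{JN20,PUP}. The paper \cite{JN22} treats the intersection of an ellitope and a polytope. Its main result (Theorem 2 and Section 3.4 there) converts any feasible solution of a certain convex program into a contrast matrix, with a risk bound expressed through the value of the objective. Later work applies related designs to robust recovery \cite{BJN23,BJN25} and to sparse signals \cite{JN26}.

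The difficulty lies in the conversion. The program returns a matrix $\Theta\succeq0$, which has to be written as $\sum_{i=1}^Mf_if_i^T$ with small $\sum_i\pi^2(f_i)$. Here $\pi$ is a norm determined by the noise, whose unit ball is described by $L$ quadratic inequalities in $M$ variables. In \cite[Proposition 2]{JN22}, which extends \cite[Lemma 5.6]{PUP}, a square root of $\Theta$ is multiplied by random signs and by the Discrete Cosine Transform. The product is expanded in the eigenbasis of each of the $L$ quadratic forms, and the resulting $M^2L$ entries are controlled by a tail bound for Rademacher sums and a union bound. This makes {\em every} $f_i$ short, at the price of the factor $2\sqrt2\ln(4M^2L)$.\footnote{We refer throughout to the arXiv text of \cite{JN22}. The proof given there bounds the squared entries of the cosine transform by $\sqrt2/M$. The valid bound is $2/M$, which turns $2\sqrt2$ into $4$. Our proof covers the constant as stated.}

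Our starting point is that only the {\em sum} $\sum_i\pi^2(f_i)$ matters, and that this sum is an average. Let $\Theta=ZZ^T$, where $Z$ has $M$ columns, and let $f_i=Zu_i$ for a uniformly random orthonormal basis $u_1,\dots,u_M$. Then $\sum_if_if_i^T=\Theta$ for every realization, and for any norm $\pi$,
\[
\bE\Big\{\sum_i\pi^2(f_i)\Big\}=M\,\bE\{\pi^2(Zu_1)\}=\bE\{\pi^2(Z\eta)\},\qquad\eta\sim\cN(0,I_M).
\]
Decomposing the whole matrix is therefore no harder than bounding the norm of one Gaussian vector. The cosine transform, the entrywise estimates and the union bound over columns all drop out, and so does the dependence on $M$.

The tools we use are classical. Randomized rounding over an intersection of ellipsoids goes back to \cite{NRT}. Exponential moments of quadratic forms of unit trace are used for ellitopes in \cite{JN18,PUP}. Comparing a uniform direction with a Gaussian vector by Jensen's inequality is a standard device, see \cite{Tropp}. By \cite[Proposition 4.6]{PUP}, a decomposition with a factor independent of $M$ was known to exist, as noted in \cite{JN22}, but that argument supplies neither the bound of $M$ terms nor an algorithm. Our contribution is the proof of Proposition \ref{prop:rot}, which supplies both, and which we have not found in the literature. The convex program and the remaining deterministic steps are due to \cite{JN22,PUP}. We prove those steps in condensed form, with the Cauchy--Schwarz inequality in place of conic duality.

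Section \ref{sec:2} fixes the setting, and Section \ref{sec:3} presents the construction and the main result, Theorem \ref{thm:main}. The appendix contains the proofs, none of which relies on the works just cited.

\section{Situation and goal}\label{sec:2}
\subsection{Problem statement}
We write $\bS^n$ for the symmetric $n\times n$ matrices and $\bS^n_+$ for the positive semidefinite ones. An {\em ellitope} is a set
\[
\wtX=\{Pz:\ z\in\bR^N,\ \exists t\in\cT:\ z^TT_kz\le t_k,\ k\le K\},
\]
where $T_k\succeq0$, $\sum_kT_k\succ0$, and $\cT\subset\bR^K_+$ is convex, compact, has nonempty interior, and contains every $t'$ with $0\le t'\le t\in\cT$. We put $\phi_\cT(\gamma)=\max_{t\in\cT}\gamma^Tt$.

The symmetrized signal set $\Xs=\frac12(X-X)$ is assumed to lie in $\wtX\cap\oX$, where $\wtX$ is as above and
\[
\oX=\{Rw:\ Qw\in\Conv\{\pm v_1,\dots,\pm v_J\}\},\qquad \mathrm{Ker}\,Q=\{0\}.
\]

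Fix $\delta\in(0,1)$. The noise in (\ref{obs}) is described by a norm $\pi=\pi_\delta$ on $\bR^m$ such that
\[
\pi(h)\le1\ \Rightarrow\ \Prob\{|h^T\xi_x|>1\}\le\delta\quad\forall x\in X,
\]
and the unit ball of this norm is an ellitope:
\begin{equation}\label{ball}
\{h:\pi(h)\le1\}=\{Gg:\ g\in\bR^M,\ \exists s\in\cS:\ g^TS_\ell g\le s_\ell,\ \ell\le L\}.
\end{equation}
A matrix is {\em $\delta$-admissible} if each of its columns has $\pi$-norm at most 1. For a fixed $\theta\in[1,2]$, the goal is a $\delta$-admissible $H$ with a good bound on
\[
\Risk_\epsilon[\widehat w^H|X]=\sup_{x\in X}\inf\big\{r:\ \Prob\{\|\widehat w^H(Ax+\xi_x)-Bx\|_\theta>r\}\le\epsilon\big\}.
\]
As in \cite{JN22}, efficient computation is understood in real arithmetic, may use randomization, and includes evaluating $\pi$, which is a convex problem.

\subsection{Polyhedral estimate: preliminaries}
For a matrix $F=[f_1,\dots,f_\mu]$ with $m$ rows, let $H[F]$ be the $\delta$-admissible matrix obtained by dividing each nonzero column by its $\pi$-norm. Put
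\[
Y[F]=\{y:\ \|H[F]^TAy\|_\infty\le1\}=\{y:\ |f_i^TAy|\le\pi(f_i),\ i\le\mu\}.
\]
\begin{lemma}[cf. {\cite[Proposition 5.1]{PUP}}]\label{lem:risk}
For $\epsilon=\mu\delta<1$,
\[
\Risk_\epsilon[\widehat w^{H[F]}|X]\le2\max\{\|By\|_\theta:\ y\in\Xs\cap Y[F]\}.
\]
\end{lemma}

\section{Design of the contrast matrix}\label{sec:3}
\subsection{The strategy}
Following \cite[Observation 3.1]{JN22}, we bound the squared loss by a sum of two quadratic forms.
\begin{lemma}\label{lem:split}
Let $\theta_*=\theta/(2-\theta)\in[1,\infty]$, and let $U,S\in\bS^n$ and $\zeta\in\bR^\nu$ satisfy
\begin{equation}\label{c:lmi}
\begin{bmatrix}U+S&B^T\\ B&\Diag\{\zeta\}\end{bmatrix}\succeq0,\qquad\|\zeta\|_{\theta_*}\le1.
\end{equation}
Then $\|By\|_\theta^2\le y^TUy+y^TSy$ for all $y$.
\end{lemma}
The first form will be controlled by $M$ contrasts, and the second by $J$ more.

\subsection{Bounding $y^TUy$}
From now on $\varkappa$ is any number with
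\begin{equation}\label{kappa}
\varkappa\ge\tfrac83\ln(4L).
\end{equation}
Since $2\sqrt2>\frac83$, the value $\varkappa=2\sqrt2\ln(4M^2L)$ of \cite{JN22} is allowed. By a {\em random orthonormal basis} of $\bR^M$ we mean the result of Gram--Schmidt orthonormalization of $M$ independent $\cN(0,I_M)$ vectors. Orthonormalization commutes with orthogonal maps, so each vector of this basis is uniformly distributed on the unit sphere.

\begin{proposition}\label{prop:rot}
Let $\Theta\in\bS^m$, $\Xi\in\bS^M_+$, $\rho\ge0$ and $s\in\cS$ satisfy
\begin{equation}\label{c:cone}
\Theta=G\Xi G^T,\qquad\Tr(\Xi S_\ell)\le(\rho/\varkappa)s_\ell,\quad\ell\le L.
\end{equation}
Let $u_1,\dots,u_M$ be a random orthonormal basis, and put $f_i=G\Xi^{1/2}u_i$. Then $\sum_if_if_i^T=\Theta$, and with probability at least $1/2$,
\begin{equation}\label{test}
\sum_{i=1}^M\pi^2(f_i)\le\rho.
\end{equation}
\end{proposition}
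The {\em conversion algorithm} draws bases until (\ref{test}) holds and returns $F_1=[f_1,\dots,f_M]$. Its output is always correct, and it needs more than $k$ draws with probability at most $2^{-k}$. With $\lambda_i=\pi^2(f_i)$, the columns $h_i$ of $H[F_1]$ satisfy
\[
\Theta=\sum_{i=1}^M\lambda_ih_ih_i^T,\qquad\sum_i\lambda_i\le\rho,\qquad\pi(h_i)\le1.
\]
This is the decomposition of \cite[Corollary 1(ii)]{JN22}, and for $G=I_M$ that of \cite[Proposition 2(ii)]{JN22}. It yields Theorem 2 of that paper at once.

\begin{theorem}\label{thm:ell}
Suppose that, in addition to (\ref{c:cone}), $U\in\bS^n$ and $\gamma\in\bR^K$ satisfy
\begin{equation}\label{c:ell}
\gamma\ge0,\qquad P^TUP\preceq P^TA^T\Theta AP+\sum_k\gamma_kT_k.
\end{equation}
Then the output $F_1$ of the conversion algorithm gives a $\delta$-admissible $m\times M$ matrix $H[F_1]$ such that
\[
y^TUy\le\phi_\cT(\gamma)+\rho\qquad\forall y\in\wtX\cap Y[F_1].
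\]
\end{theorem}

\subsection{Bounding $y^TSy$}
Put $V=[v_1,\dots,v_J]$, $E_k=2T_k^{1/2}$ and $D=RQ^+$, where $Q^+$ is the pseudoinverse of $Q$.
\begin{proposition}[cf. {\cite[Sections 3.3 and 3.4]{JN22}}]\label{prop:poly}
Let $S\in\bS^n$ and $\varsigma\in\bR$. Suppose that for each $j\le J$ the vectors $g_j,\alpha^j,\beta^j,a^j_1,\dots,a^j_K,b^j,c^j$ satisfy
\begin{equation}\label{c:poly}
\begin{gathered}
\pi(g_j)+\big\|V^T[D^T(SDv_j-A^Tg_j)-\beta^j]\big\|_\infty+\sum_k(c^j_k-b^j_k)+\phi_\cT(b^j+c^j)\le\varsigma,\\
R^T\alpha^j=Q^T\beta^j,\qquad P^T\alpha^j+\sum_kE_k^Ta^j_k=0,\qquad\|[a^j_k;b^j_k]\|_2\le c^j_k,\quad k\le K.
\end{gathered}
\end{equation}
Then, with $F_2=[g_1,\dots,g_J]$, one has $y^TSy\le\varsigma$ for all $y\in\wtX\cap\oX\cap Y[F_2]$.
\end{proposition}

\subsection{Putting things together}
The convex program of \cite[Section 3.4]{JN22} is\footnote{Our $G,\alpha^j,a^j_k,b^j,c^j$ are denoted there by $S_\delta,\eta^j,\epsilon^j_k,\phi^j,\psi^j$. Condition (\ref{c:cone}) spells out the inclusion $(\Theta,\rho)\in\mathbf{H}_\delta$, with the transposes placed so that the dimensions agree. It is convex in the variables $\Theta,\Xi,\rho$ and $\rho s$.}
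\begin{equation}\label{prog}
\min\big\{\phi_\cT(\gamma)+\rho+\varsigma:\ (\ref{c:lmi}),\ (\ref{c:cone}),\ (\ref{c:ell}),\ (\ref{c:poly})\big\}.
\end{equation}
\begin{theorem}\label{thm:main}
Let $\varkappa$ satisfy (\ref{kappa}), and let $\epsilon=(M+J)\delta<1$. Given a feasible solution to (\ref{prog}), compute $F_1$ by the conversion algorithm and put $F_2=[g_1,\dots,g_J]$. Then $H=H[[F_1,F_2]]$ is a $\delta$-admissible $m\times(M+J)$ matrix, and
\begin{equation}\label{final}
\Risk_\epsilon[\widehat w^H|X]\le2\sqrt{\phi_\cT(\gamma)+\rho+\varsigma}.
\end{equation}
\end{theorem}
Indeed, let $y\in\Xs\cap Y[F_1]\cap Y[F_2]$. Lemma \ref{lem:split}, Theorem \ref{thm:ell} and Proposition \ref{prop:poly} give
\[
\|By\|_\theta^2\le y^TUy+y^TSy\le\phi_\cT(\gamma)+\rho+\varsigma,
\]
and Lemma \ref{lem:risk} applies.\qed

With $\varkappa=2\sqrt2\ln(4M^2L)$ this is the result of \cite{JN22}. Taking $\varkappa=\frac83\ln(4L)$ enlarges the feasible set and can only improve the bound. The order $\ln L$ in Proposition \ref{prop:rot} is optimal: the proposition bounds by $\varkappa$ the gap of semidefinite relaxation over an intersection of $L$ concentric ellipsoids, and this gap can be of order $\ln L$ \cite{NRT}.

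\paragraph{Remark 1}
Bound (\ref{final}) is the one derived in \cite[Section 3.4]{JN22}. The summary closing that section omits the factor 2. This is a misprint, as the following example shows. Let $X$ be the standard simplex in $\bR^3$, and take $A=0$, $B=I_3$, $\theta=2$ and standard Gaussian noise. We may use $P=R=Q=V=I_3$, $K=1$, $T_1=2I_3$ and $\cT=[0,1]$. Setting $U=I_3$, $\zeta=[1;1;1]$, $\gamma=\frac12$ and all other variables to zero gives a feasible solution of value $\frac12$. But the distribution of $\omega$ does not depend on $x$. So if an estimate has $\epsilon$-risk below $r$ for some $\epsilon<\frac13$, then with positive probability it lies within distance $r$ of all three vertices of $X$. This forces $r\ge\sqrt{2/3}>\sqrt{1/2}$.

\paragraph{Remark 2}
The loss enters only through Lemma \ref{lem:split}, so the more general norms of \cite{JN22} are covered too. Let $\cD\subset\bS^\nu_+$ be convex and compact, let it contain some $\Delta_0\succ0$, and let $\|u\|^2=\inf\{u^T\Delta^{-1}u:\Delta\in\cD,\ \Delta\succ0\}$. In (\ref{c:lmi}), replace $\Diag\{\zeta\}$ by $\Delta$ and the constraint on $\zeta$ by $\Delta\in\cD$. For $0<\tau<1$ the matrix $\Delta_\tau=(1-\tau)\Delta+\tau\Delta_0\in\cD$ is positive definite and $\Delta\preceq\Delta_\tau/(1-\tau)$. Taking the Schur complement gives $(1-\tau)\|By\|^2\le y^T(U+S)y$, and it remains to let $\tau\to0$.

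\appendix
\section{Proofs}
\subsection{Proof of Proposition \ref{prop:rot}}
The identity $\sum_if_if_i^T=\Theta$ follows from $\sum_iu_iu_i^T=I_M$. By (\ref{c:cone}) we can write
\[
\Xi^{1/2}S_\ell\,\Xi^{1/2}=(\rho/\varkappa)s_\ell C_\ell,\qquad C_\ell\succeq0,\quad\Tr(C_\ell)\le1.
\]
(If $\rho s_\ell=0$, the left-hand side is positive semidefinite with zero trace, and we take $C_\ell=0$.) Put $q(u)=\max_\ell u^TC_\ell u$. The vector $g=\Xi^{1/2}u_i$ satisfies $g^TS_\ell g\le(\rho/\varkappa)q(u_i)s_\ell$ for all $\ell$. By (\ref{ball}) and homogeneity, $\pi^2(f_i)\le(\rho/\varkappa)q(u_i)$. It therefore suffices to show that $\sum_iq(u_i)\le\varkappa$ with probability at least $1/2$.

Let $\eta\sim\cN(0,I_M)$. Its direction is distributed as each $u_i$ and is independent of $\|\eta\|_2^2$, whose mean is $M$. Apply Jensen's inequality first to the average over $i$, and then to $\|\eta\|_2^2$:
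\[
\bE\big\{e^{\frac38\sum_iq(u_i)}\big\}\le\bE\big\{e^{\frac38Mq(u_1)}\big\}\le\bE\big\{e^{\frac38q(\eta)}\big\}\le\sum_{\ell=1}^L\bE\big\{e^{\frac38\eta^TC_\ell\eta}\big\}\le2L.
\]
The last step holds because, if $\sigma_k\ge0$ are the eigenvalues of $C_\ell$, the $\ell$-th expectation equals
\[
\prod_k\big(1-\tfrac34\sigma_k\big)^{-1/2}\le\Big(1-\tfrac34\sum_k\sigma_k\Big)^{-1/2}\le2.
\]
By Markov's inequality and (\ref{kappa}), $\Prob\{\sum_iq(u_i)>\varkappa\}\le2Le^{-3\varkappa/8}\le1/2$.\qed

\subsection{Proof of Theorem \ref{thm:ell}}
Let $y\in\wtX\cap Y[F_1]$, and write $y=Pz$ with $z^TT_kz\le t_k$ and $t\in\cT$. By (\ref{c:ell}), the identity $\Theta=\sum_if_if_i^T$, and (\ref{test}),
\[
y^TUy\le\sum_i(f_i^TAy)^2+\sum_k\gamma_kz^TT_kz\le\sum_i\pi^2(f_i)+\gamma^Tt\le\rho+\phi_\cT(\gamma).\eqno{\square}
\]

\subsection{Proof of Proposition \ref{prop:poly}}
Let $y\in\wtX\cap\oX\cap Y[F_2]$. Write $y=Pz=Rw$, where $z^TT_kz\le t_k$, $t\in\cT$, $Qw=V\lambda$ and $\|\lambda\|_1\le1$. Since $Q^+Q=I$, we have $y=DV\lambda$, whence $y^TSy\le\max_j|(SDv_j)^Ty|$.

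Fix $j$, drop the superscripts $j$, and put $d=D^T(SDv_j-A^Tg_j)$. The equalities in (\ref{c:poly}) give $\beta^TV\lambda=\beta^TQw=\alpha^Ty=-\sum_ka_k^TE_kz$, so that
\[
(SDv_j)^Ty=g_j^TAy+d^TV\lambda=g_j^TAy+(d-\beta)^TV\lambda-\sum_ka_k^TE_kz.
\]
Since $\|E_kz\|_2^2+(1-t_k)^2\le(1+t_k)^2$, the Cauchy--Schwarz inequality yields
\[
|a_k^TE_kz|+b_k(1-t_k)\le c_k(1+t_k).
\]
Consequently,
\[
|(SDv_j)^Ty|\le\pi(g_j)+\|V^T(d-\beta)\|_\infty+\sum_k(c_k-b_k)+(b+c)^Tt\le\varsigma.\eqno{\square}
\]

\subsection{Proof of Lemma \ref{lem:risk}}
Fix $x\in X$ and put $H=H[F]$. With probability at least $1-\mu\delta$ we have $\|H^T\xi_x\|_\infty\le1$. On this event the objective in (\ref{est}) is at most 1 at $x$, and hence at $\widehat x$. Then $y=\frac12(\widehat x-x)$ lies in $\Xs\cap Y[F]$, and the recovery error is $2By$.\qed

\subsection{Proof of Lemma \ref{lem:split}}
Let $\theta'$ be the exponent conjugate to $\theta$, and choose $e$ with $\|e\|_{\theta'}\le1$ and $e^TBy=\|By\|_\theta$. Since $1/\theta_*+2/\theta'=1$, H\"older's inequality gives $\sum_i\zeta_ie_i^2\le1$. The Cauchy--Schwarz inequality for the positive semidefinite matrix in (\ref{c:lmi}) now yields
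\[
(e^TBy)^2\le y^T(U+S)y\cdot\sum_i\zeta_ie_i^2\le y^T(U+S)y.\eqno{\square}
\]

\begin{thebibliography}{99}
\bibitem{BJN23} Y. Bekri, A. Juditsky, and A. Nemirovski. On robust recovery of signals from indirect observations. arXiv:2309.06563, 2023.
\bibitem{BJN25} Y. Bekri, A. Juditsky, and A. Nemirovski. On robust recovery of signals from indirect observations. arXiv:2501.01935, 2025.
\bibitem{JN18} A. Juditsky and A. Nemirovski. Near-optimality of linear recovery in Gaussian observation scheme under $\|\cdot\|_2^2$-loss. {\em Annals of Statistics}, 46(4):1603--1629, 2018.
\bibitem{JN20} A. Juditsky and A. Nemirovski. On polyhedral estimation of signals via indirect observations. {\em Electronic Journal of Statistics}, 14(1):458--502, 2020.
\bibitem{PUP} A. Juditsky and A. Nemirovski. {\em Statistical Inference via Convex Optimization}. Princeton University Press, 2020.
\bibitem{JN22} A. Juditsky and A. Nemirovski. On design of polyhedral estimates in linear inverse problems. arXiv:2212.12516, 2022.
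\bibitem{JN26} A. Juditsky and A. Nemirovski. Recovering linear images of sparse signals from indirect observations. arXiv:2609.06182, 2026.
\bibitem{Nem85} A. Nemirovski. Nonparametric estimation of smooth regression functions. {\em Izvestia AN SSSR, Tekhnicheskaya Kibernetika}, (3):50--60, 1985.
\bibitem{NRT} A. Nemirovski, C. Roos, and T. Terlaky. On maximization of quadratic form over intersection of ellipsoids with common center. {\em Mathematical Programming}, 86:463--473, 1999.
\bibitem{Tropp} J. A. Tropp. A comparison principle for functions of a uniformly random subspace. {\em Probability Theory and Related Fields}, 153:759--769, 2012.
\end{thebibliography}
\end{document}
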